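\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\D}{{\cal D}}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Hamiltonian Structures of the Supersymmetric\\
Two-Component KdV Equation\\ and of the Manin--Radul Hierarchies of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the second Hamiltonian structure of Popowicz's supersymmetric
two-component KdV equation. The construction applies to the Manin--Radul Lax
operator of every odd order $r\geq3$ and to its symmetric reduction. It gives
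compatible odd Hamiltonian operators and a hereditary recursion operator in
closed form. We prove that, in a wide class of nonlocal operators, these generate
all Hamiltonian structures of the hierarchy. In particular none of them is even.
\end{abstract}

\section{Introduction}

The classification of coupled KdV equations has led several times to the system
\begin{gather}
u_t=4u_{xxx}+3v_{xxx}+4uu_x+vu_x+2uv_x,\nonumber\\
v_t=3u_{xxx}+v_{xxx}-4vu_x-2uv_x-2vv_x.\label{ds}
\end{gather}
It is due to Drinfel'd and Sokolov \cite{DS}, and it reappeared in the work of
Sakovich \cite{Sak} and of Foursov~\cite{Fou}.

Popowicz \cite{P} wrote \eqref{ds} in bi-Hamiltonian form, by means of a
tenth-order recursion operator with 269 terms in each entry. He also obtained
\eqref{ds} as the bosonic sector of the supersymmetric system
\begin{gather}
U_t=4U_{xxx}+3V_{xxx}+(2U+V)\D(3U+V)_x-2U_x\D(U+V)-V_x\D V,\nonumber\\
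V_t=3U_{xxx}+V_{xxx}-(2U+V)\D(4U+3V)_x+8U_x\D U+V_x\D(4U+V).\label{sds}
\end{gather}
Here $U$, $V$ are fermionic superfields, $\D=\partial_\theta+\theta\partial$, and
the Lax operator is
\begin{gather}\label{L5}
L=\D^5+\tfrac13(\partial U+U\partial)-\tfrac13\D V\D .
\end{gather}
(We have corrected the sign of the term $U\D V_x$ in the second equation; see the
Appendix.) For \eqref{sds} he found one Hamiltonian structure, which is odd, and
he left open the problem of finding a second.

The operator \eqref{L5} defines a reduction of odd order of the Manin--Radul
hierarchy \cite{MR}. Tian and Liu \cite{TL} studied the operator $\D^3+\Phi$.
They obtained a supersymmetric Sawada--Kotera equation, its fermionic conserved
quantities and a recursion operator. Popowicz \cite{P2} factorized this
recursion operator into an odd Hamiltonian and an odd symplectic operator, and
checked the Jacobi identities by direct calculation.

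For an arbitrary odd order, Figueroa-O'Farrill and Ramos \cite{FR} reduced the
even quadratic Gel'fand--Dickey bracket to the operators with $L^*=\pm L$. More
recently Carpentier and Suh \cite{CS} showed that the Lax flows of a general
operator of odd order are Hamiltonian for a linear bracket. (It is odd in our
terminology and even in theirs.) To our knowledge no second structure of these
flows has been given for an order greater than three, and the nonlocal structures
have not been classified for any order.

In this paper we solve both problems for every odd order, with and without the
constraint $L^*=\pm L$. Theorem~\ref{t1} gives an infinite sequence of compatible
odd Hamiltonian operators $P_p$ and a hereditary recursion operator $R$.
Theorem~\ref{t2} says that every Hamiltonian structure, in the class of operators
described in Section~\ref{s2}, is $f(R)P_p$ for a rational function $f$. In
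Section~\ref{s5} we obtain from this the second structure of \eqref{sds}. We show
that it cannot be replaced by a local one, and we recover the recursion operator
of \eqref{ds} in closed form, with a proof that it is hereditary.

Several of our tools come from the theory of bosonic equations. The recursion
operator is built from multiplication by a power of $L$, as by G\"urses, Karasu
and Sokolov \cite{GKS}. Our two-forms are odd analogues of the higher symplectic
forms of Krichever and Phong \cite{KP}, and the passage from closed forms to the
hereditary property follows Magri and Morosi \cite{MM}. Nonlocal terms are treated
in the symbolic representation, as by Mikhailov and Novikov \cite{MN}; see
\cite{TW} for superfields. The use of three-wave resonances as obstructions goes
back to Zakharov and Schulman \cite{ZS}.

\section{Supersymmetric systems of odd order}\label{s2}

Throughout, $r\geq3$ is odd. For $X=\sum_{j\leq n}x_j\D^j$ the order is counted in
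powers of $\D$. We write $X_+$ and $X_-$ for the parts with $j\geq0$ and $j<0$, and
$\Res X=x_{-1}$. The bracket $[X,Y]=XY-YX$ is always the \emph{ordinary}
commutator, also when $X$ and $Y$ are odd. The adjoint fixes functions and satisfies
$\D^*=-\D$ and $(XY)^*=(-1)^{|X||Y|}Y^*X^*$. Hence
$(\D^j)^*=(-1)^{j(j+1)/2}\D^j$ and $\Res X^*=\Res X$.

We consider two families of odd Lax operators. In the \emph{full case}
\begin{gather*}
L=\D^r+a\D^{r-1}-\tfrac12(\D a)\D^{r-2}+\sum_{j=0}^{r-3}u_j\D^j ,
\end{gather*}
with $r-1$ superfields. The relation between the first two coefficients is the
usual Manin--Radul constraint, and it is equivalent to
\begin{gather}\label{mr}
\ord\big(L^2-\partial^r\big)\leq 2r-3 .
\end{gather}
In the \emph{symmetric case} we impose
\begin{gather*}
L^*=\varepsilon L,\qquad \varepsilon=(-1)^{(r+1)/2}.
\end{gather*}
Then $a=0$, and the independent superfields are the $(r-1)/2$ coefficients $u_j$
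with $j\equiv r$ or $r+1 \pmod 4$. The operators $\D^3+\Phi$ and \eqref{L5} are
the symmetric operators of orders three and five.

We use two facts from \cite{MR}. There is a unique odd operator $\Lambda=\D+\cdots$
with $\Lambda^r=L$, and its coefficients are differential polynomials. Moreover,
$\Res\big(XY-(-1)^{|X||Y|}YX\big)$ is the image under $\D$ of a bilinear
differential expression in the coefficients of $X$ and $Y$. The hierarchy is
\begin{gather}\label{lax}
L_{t_m}=K_m=[B_m,L],\qquad B_m=\big(\Lambda^{2m}\big)_+,\qquad m\geq1 .
\end{gather}
In the symmetric case $\Lambda^*=-\Lambda$ by uniqueness, and we take only odd $m$.

Let us now give a precise meaning to nonlocal expressions. We use the components
in $\theta$ of the superfields, which we call the fields, together with countably
many test fields of each parity. Constants belong to a Grassmann algebra
$\G=\G_0\oplus\G_1$ with infinitely many generators. A monomial
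$(\partial^{i_1}\phi_1)\cdots(\partial^{i_d}\phi_d)$ is represented by its symbol
$k_1^{i_1}\cdots k_d^{i_d}\,\phi_1\cdots\phi_d$, up to simultaneous permutations of
the $k_i$ and $\phi_i$ with the usual signs. We allow symbols whose denominators
are products of factors
\begin{gather}\label{den}
g\Big(\sum_{i\in I}k_i\Big),\qquad 0\neq g\in\mathbb{C}[k],\qquad
\varnothing\neq I\subset\{1,\dots,d\}.
\end{gather}
Let $\A$ be the algebra of formal series of such terms, with coefficients in
$\G[\theta]$ and $d\geq1$. Each series has finitely many terms of each degree and
involves finitely many test fields. The derivative $\partial$ multiplies a symbol
by $k_1+\dots+k_d$, so every nonzero $g(\partial)$ is bijective on $\A$.

The integral $\int dx\,d\theta$ takes the coefficient of $\theta$ and restricts its
symbol to $k_1+\dots+k_d=0$. It is defined on the ideal of series with $d\geq2$ in
which only proper subsets $I$ occur. This ideal contains all products of two
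elements of $\A$, and the integral vanishes on its image under $\D$. If
$\int fg=0$ for all $g$, then $f=0$, as one sees by taking a new test superfield
for $g$. This realizes the customary rules, in which $\partial^{-1}$ is
skew-adjoint and inverse to $\partial$. The supertrace $\Str=\int\Res$ satisfies
$\Str XY=\Str YX$ if one of the factors is even.

A \emph{vector} is an operator $K$ of the same form as $L-\D^r$, with coefficients
in $\A$. It defines an even derivation $\delta_K$ of $\A$ with $\delta_KL=K$, which
annihilates the test fields. This derivation acts on symbols by substitution, so it
commutes with $\D$ and with the integral. Vectors form a Lie algebra with bracket
$[\![K,K']\!]=\delta_KK'-\delta_{K'}K$. A \emph{covector} is a linear form
$K\mapsto\Str KX$, where $X=X_-$ is even and has coefficients in $\A$. The gradient
$\nabla H$ of an odd functional $H$ is a covector. For instance, cyclicity gives
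$\delta\Str\Lambda^j=\frac jr\Str(\delta L\,\Lambda^{j-r})$ for odd $j>r$, so that
\begin{gather}\label{ham}
H_n=\frac{r}{2n+r}\Str\Lambda^{2n+r},\qquad
\nabla H_n=X_n:=\big(\Lambda^{2n}\big)_-,\qquad n\geq1 .
\end{gather}
The functionals $H_n$ are local. The linear terms of their densities are total
derivatives for reasons of weight, and are omitted.

By an \emph{operator} between vectors or covectors we mean a map given in
components by elements of $\A$ which are linear in the argument and otherwise
depend only on the fields. Its coefficients are complex unless stated otherwise.
We write $T=T_0+T_1+\cdots$ for the expansion by degree in the fields. The
\emph{constant part} $T_0$ is a matrix of rational functions of $\partial$. If
$\det T_0\neq0$, then $T$ is invertible by a geometric series. This class contains
all expressions built from the fields, $\theta$, $\D$ and arbitrarily nested
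$\D^{-1}$. It excludes explicit dependence on $x$ and $t$, and coefficients that
are singular at zero fields.

\begin{definition}
An operator $\Omega$ from vectors to covectors is \emph{symplectic} if the form
$\omega(K,K')=\Str(K\,\Omega K')$ is skew and closed. Closed means that
\begin{gather*}
d\omega(K,K',K''):=\delta_K\,\omega(K',K'')-\omega([\![K,K']\!],K'')+{\rm cyclic}=0 .
\end{gather*}
An operator $P$ from covectors to vectors is \emph{Hamiltonian} if it is skew and
satisfies the Jacobi identity. Two Hamiltonian operators are \emph{compatible} if all
their linear combinations are Hamiltonian. An operator $R$ on vectors is
\emph{hereditary} if its torsion
\begin{gather*}
\tau_R(K,K')=[\![RK,RK']\!]-R[\![RK,K']\!]-R[\![K,RK']\!]+R^2[\![K,K']\!]
\end{gather*}
vanishes. An operator is \emph{invariant} under $L_t=K$ if its Lie derivative along
$K$ vanishes. An invariant operator on vectors is a \emph{recursion operator}.
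\end{definition}

As usual, an invertible $P$ is Hamiltonian exactly when $P^{-1}$ is symplectic, and
a Hamiltonian or symplectic operator is invariant under its Hamiltonian flows.
The structures just defined are \emph{odd}: they associate even flows with odd
Hamiltonians. An \emph{even} structure uses instead the gradients of even
functionals, which are given by odd $X$.

\section{The recursion operator and the odd Hamiltonian structures}\label{s3}

Our construction rests on the inversion of the map
\begin{gather*}
CX=LX-XL
\end{gather*}
on pseudodifferential operators with coefficients in $\A$. Let $\T$ be the space of
even operators $X=X_-$ for which $CX$ is differential. For symmetric $L$ we have
$(CX)^*=-\varepsilon CX^*$ on $\T$. Hence $\T=\T^+\oplus\T^-$, where $X^*=\pm X$ on
$\T^\pm$.

\begin{lemma}\label{l1}
The map $C$ is bijective. In the full case the vectors form the space $C\T$, and
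every covector has a unique representative in $\T$. In the symmetric case the
vectors form $C\T^-$, and every covector has a unique representative in
$\T^{\varepsilon}$.
\end{lemma}

\begin{proof}
By \eqref{mr},
\begin{gather*}
\big[L^2,y\D^j\big]=r\,y_x\D^{j+2r-2}+\mbox{terms of lower order}.
\end{gather*}
Since $\partial$ is bijective on $\A$, the map $X\mapsto[L^2,X]$ is bijective and
raises the order by exactly $2r-2$. The identities
\begin{gather}\label{fac}
L(CX)+(CX)L=\big[L^2,X\big]=C(LX+XL)
\end{gather}
show that $C$ is bijective. In the full case an odd differential operator $K$ of order
less than $r$ is a vector if and only if $\ord(LK+KL)\leq2r-3$. By \eqref{fac}
this means $\ord C^{-1}K\leq-1$. So the vectors form $C\T$.

Let $X=X_-$ be even. The anticommutator of $L$ with $(CX)_-$ has order at most
$r-1\leq2r-3$. Together with \eqref{fac} this shows that $(CX)_+$ is a vector. Put
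$\hat X=C^{-1}(CX)_+\in\T$. For $\xi\in\T$,
\begin{gather*}
\Str(C\xi\cdot X)=-\Str(\xi\cdot CX)=-\Str\big(\xi\cdot(CX)_+\big)
=\Str\big(C\xi\cdot\hat X\big).
\end{gather*}
Thus $\hat X$ represents the same covector as $X$. Suppose that $X\in\T$ represents
zero. For every even $Y=Y_-$ we get
$\Str(CX\cdot Y)=\Str(CX\cdot\hat Y)=-\Str(C\hat Y\cdot X)=0$. Hence $CX=0$ and $X=0$.

For symmetric $L$, the condition $K^*=\varepsilon K$ on $K\in C\T$ means
$K\in C\T^-$. Since $\Str KX=\Str K^*X^*$, operators of opposite symmetry are
orthogonal. The last statement therefore follows from the full case.
\end{proof}

From now on covectors are identified with these representatives. For $X\in\T$ the
operator $(L^iXL^j)_-$, $i,j\geq0$, depends only on $i+j$, because $[L,X]$ is
differential. Define
\begin{gather*}
SX=\big(L^2X\big)_- .
\end{gather*}
The formula
\begin{gather}\label{CS}
CSX=L^2\,CX-\big[L,\big(L^2X\big)_+\big]
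\end{gather}
shows that $S$ maps $\T$ to itself. For symmetric $L$ it interchanges $\T^+$ and
$\T^-$, since $(L^2)^*=-L^2$. The operators in \eqref{ham} belong to $\T$, and
\begin{gather}\label{len}
CX_m=K_m,\qquad SX_m=X_{m+r}.
\end{gather}

To invert $S$ we diagonalize its constant part. For a number $k\neq0$ let $W(k)$ be
the space of \emph{waves}, that is, operators of the form of a vector with
coefficients in $e^{kx}\G[\theta]$. Call $(\lambda',\lambda)$ a \emph{pair} for $k$ if
\begin{gather*}
\lambda'-\lambda=k,\qquad \lambda'^{\,r}=\lambda^r=:z .
\end{gather*}
There are $r-1$ pairs, namely $\lambda=k/(\zeta-1)$, $\lambda'=\zeta\lambda$ with
$\zeta^r=1$, $\zeta\neq1$. They fall into $(r-1)/2$ \emph{couples}
$\{(\lambda',\lambda),(-\lambda,-\lambda')\}$, corresponding to
$\{\zeta,\zeta^{-1}\}$.

Put $F_\lambda=e^{\lambda x}\G[\theta]$ and $\mu(w)=\D^rw+w\D^r$. The
\emph{amplitude} of $w\in W(k)$ at the pair $(\lambda',\lambda)$ is the map
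$\mu(w)\colon F_\lambda\to F_{\lambda'}$. It is even. It commutes with $\D^r$,
because $[\D^r,\mu(w)]=[\partial^r,w]$ vanishes on $F_\lambda$. We use
$e^{\lambda x}$, $\D^re^{\lambda x}$ as a basis of the right $\G$-module $F_\lambda$.
Then the amplitude belongs to the algebra
\begin{gather*}
Q_z=\left\{\begin{pmatrix}\alpha&z\beta\\ \beta&\alpha\end{pmatrix}\colon\
\alpha\in\G_0,\ \beta\in\G_1\right\}.
\end{gather*}
The commutator of two such matrices is $2z\beta\beta'$ times the identity.
Hence the centre of $Q_z$ is $\G_0$.

\begin{lemma}\label{l2}
In the full case the $r-1$ amplitudes of a wave can be prescribed arbitrarily, and
they determine it. In the symmetric case the two amplitudes of a couple vanish
together, and the same statement holds with one pair chosen from each couple.
\end{lemma}

\begin{proof}
The operator $\mu=\mu(w)$ vanishes on $F_\lambda$ if and only if
$\mu=Z(\partial-\lambda)$ with $Z$ differential. In the symmetric case this gives
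\begin{gather*}
\mu=-\mu^*=(\partial+\lambda)Z^*=Z^*(\partial+\lambda'),
\end{gather*}
so $\mu$ vanishes on $F_{-\lambda'}$ as well. If all $r-1$ amplitudes vanish, then
$\mu$ is divisible on the right by a polynomial in $\partial$ of degree $r-1$. Since
$\ord\mu\leq2r-3$, we get $\mu=0$. Then $[\partial^r,w]=0$, and so $w=0$. The
amplitude map is thus injective. It comes by extension of scalars from a linear map
of complex superspaces of the same dimension $(n|n)$, where $n$ is the number of
superfields. Hence it is bijective.
\end{proof}

Accordingly $W(k)$ is a direct sum of \emph{branches}. A branch consists of the waves
whose amplitudes vanish outside one pair, or outside one couple in the symmetric case.

At $L=\D^r$, formula \eqref{CS} gives
$\mu(CSC^{-1}w)=\partial^r\mu(w)-[\partial^r,Z]$ with $Z$ differential. So in the
full case the constant part of $CSC^{-1}$ multiplies each amplitude by
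$z=k^r/(\zeta-1)^r$. Since $z$ is not constant in $k$, the operator $g(S)$ is
invertible on $\T$ for every nonzero polynomial $g$. This remains true when $L$ is
specialized to be symmetric.

In the full case put $s=1$ and call every integer $p$ \emph{admissible}. In the
symmetric case put $s=2$ and call $p$ admissible if $p\equiv(r-1)/2\pmod2$. For
admissible $p$ define
\begin{gather}\label{PR}
P_p=CS^p,\qquad R=CS^sC^{-1}.
\end{gather}
By Lemma~\ref{l1}, $P_p$ is a bijection from covectors to vectors, and $P_{p+s}=RP_p$.
The operator $f(R)$ is defined and invertible for every rational function $f\neq0$.
Its constant part acts on a branch as $f(z^s)$.

\begin{theorem}\label{t1}
Let $r\geq3$ be odd and let $p$ be admissible. In both the full and the symmetric case:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] the operators $f(R)P_p$, with $f$ rational, are pairwise compatible odd
Hamiltonian operators;
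\item[\rm(b)] $K_m=P_p\nabla H_{m-pr}$ whenever $m>pr$;
\item[\rm(c)] $R$ is hereditary, $RK_m=K_{m+sr}$, and $R$ and $P_p$ are invariant
under all flows \eqref{lax}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) and the relation $RK_m=K_{m+sr}$ follow from \eqref{len}.

For admissible $q\geq0$ let $\omega_q$ be the form of the operator
$P_{-q}^{-1}=S^qC^{-1}$. We claim that
\begin{gather}\label{om}
\omega_q(C\xi_1,C\xi_2)=\frac1{2q+1}\Str\big(L^{2q+1}[\xi_1,\xi_2]\big).
\end{gather}
Indeed, put $K=C\xi_1$. Then
\begin{gather*}
\Str\big(L^{2q+1}[\xi_1,\xi_2]\big)=\Str\big(\big[L^{2q+1},\xi_1\big]\xi_2\big)
=\sum_{i+j=2q}\Str\big(L^iKL^j\xi_2\big)=\sum_{i+j=2q}\Str\big(KL^j\xi_2L^i\big).
\end{gather*}
No signs arise, since each product under the supertrace is odd. As $K$ is
differential, only $(L^j\xi_2L^i)_-=S^q\xi_2$ contributes. This proves \eqref{om},
and in particular $\omega_q$ is skew.

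Next we show that $\omega_q$ is closed. Let $\delta_i$ be the derivation along
$C\xi_i$, and let $M=L^{2q+1}$. Then
\begin{gather*}
\delta_iM=[M,\xi_i],\qquad
[\![C\xi_1,C\xi_2]\!]=C\big(\delta_1\xi_2-\delta_2\xi_1+[\xi_1,\xi_2]\big).
\end{gather*}
Hence $(2q+1)\,d\omega_q(C\xi_1,C\xi_2,C\xi_3)$ is the cyclic sum of
\begin{gather*}
\Str M\big([\xi_1,[\xi_2,\xi_3]]+[\delta_1\xi_2,\xi_3]+[\xi_2,\delta_1\xi_3]
-[\delta_1\xi_2-\delta_2\xi_1+[\xi_1,\xi_2],\xi_3]\big).
\end{gather*}
The terms containing $\delta_i$ cancel in the cyclic sum. The others vanish by the
Jacobi identity for commutators.

Fix such a $q$ and write $\omega=\omega_q$. All the forms
$\omega(\cdot,R^j\cdot)=\omega_{q+js}$, $j\geq0$, are skew and closed. Skewness for
$j=0,1$ gives $\omega(R\,\cdot,\cdot)=\omega(\cdot,R\,\cdot)$. Therefore
$\omega^f=\omega(\cdot,f(R)\,\cdot)$ is skew for every rational $f$.

We now use a standard identity. Let $\sigma$ be a two-form, let $Z$ be an operator with
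$\sigma(Z\cdot,\cdot)=\sigma(\cdot,Z\cdot)$, and put $\sigma_j=\sigma(Z^j\cdot,\cdot)$.
Expansion of the four differentials gives
\begin{gather}
d\sigma_1(ZK,K',K'')+d\sigma_1(K,ZK',K'')-d\sigma_2(K,K',K'')-d\sigma(ZK,ZK',K'')
\nonumber\\
\qquad{}=\sigma\big(\tau_Z(K,K'),K''\big).\label{mm}
\end{gather}
For $\sigma=\omega$ and $Z=R$ the left side is zero. Since $\omega$ is nondegenerate,
$R$ is hereditary.

Suppose that $\omega^{fg}$ is closed for all polynomials $g$, as is true for $f=1$.
Let $c\in\mathbb C$ and $h(y)=f(y)/(y-c)$. Apply \eqref{mm} to $\sigma=\omega^h$ and
$Z=R-c$. Here $\sigma_1$ and $\sigma_2$ are closed, $\tau_Z=\tau_R=0$, and $Z$ is
invertible. Hence $\omega^h$ is closed. Division of $g$ by $y-c$ shows that every
$\omega^{hg}$ is closed. By induction on the degree of the denominator, $\omega^f$ is
closed for all rational $f$.

Inverting these forms, we see that all operators $f(R)P_p$ are Hamiltonian. They form a
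vector space, so they are compatible. This proves (a). By (b), every flow is Hamiltonian
for $P_{-q}$ and $P_{-q-s}$. It therefore preserves these two operators, hence also $R$
and every $P_p$.
\end{proof}

The operators \eqref{PR} can be expressed through the Adler map
\begin{gather*}
{\sf A}X=(LX)_+L-L(XL)_+ .
\end{gather*}
Let $X=X_-$ have either parity, and let $CX$ be differential. Then
$Y=(LX)_-=(XL)_-$ satisfies $CY=L(XL)_--(LX)_-L={\sf A}X$, which is again
differential. Two such steps give $S=(C^{-1}{\sf A})^2$, and so
\begin{gather}\label{adler}
P_p={\sf A}\big(C^{-1}{\sf A}\big)^{2p-1}\quad(p\geq1),\qquad
R=\big({\sf A}C^{-1}\big)^{2s}.
\end{gather}
The map ${\sf A}$ uses only the coefficients of $\D^{-1},\dots,\D^{-r}$. By
\eqref{fac}, each factor $C^{-1}$ thus amounts to at most $r$ successive integrations.
Hence \eqref{adler} are finite expressions in the fields, $\D$ and $\partial^{-1}$.

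When $p=0$ is admissible, $P_0\hat X=[L,X]_+$ is the linear structure, which for the
unreduced operator was treated in \cite{CS}. For symmetric operators with
$r\equiv3\pmod4$ it is absent, and its place is taken by $P_1={\sf A}C^{-1}{\sf A}$.

\section{The classification of the Hamiltonian structures}\label{s4}

We show that invariance under a single equation of the hierarchy leaves no other
structures. In this section the flow $K_m$ is chosen as follows:
\begin{gather}
\mbox{full case:}\quad m=2;\nonumber\\
\mbox{symmetric case:}\quad m=2r-1,\quad\mbox{or}\quad m=3\ \mbox{if}\ 3\nmid r.\label{m}
\end{gather}
This covers every $r$. It includes \eqref{sds}, where $(r,m)=(5,3)$, and the
supersymmetric Sawada--Kotera equation, where $(r,m)=(3,5)$.

Expand the flow in $\ell=L-\D^r$:
\begin{gather*}
K_m=E\ell+\tfrac12N(\ell,\ell)+\cdots,\qquad B_m=\partial^m+b(\ell)+\cdots .
\end{gather*}
Here $E$ and $b$ are linear, and $N$ is bilinear and symmetric. The linear part of the
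identity
\begin{gather}\label{sq}
LK_m+K_mL=\big[B_m,L^2\big]
\end{gather}
is
\begin{gather}\label{lin}
\mu(Ew)=[\partial^m,\mu(w)]-[\partial^r,b(w)].
\end{gather}
Hence $E$ acts on the branch of $(\lambda',\lambda)$ as multiplication by
\begin{gather*}
\lambda'^{\,m}-\lambda^m=c_\zeta k^m,\qquad c_\zeta=\frac{\zeta^m-1}{(\zeta-1)^m}.
\end{gather*}
For $m=2$, $3$ and $2r-1$ we have, respectively,
\begin{gather}\label{c}
c_\zeta=\frac{\zeta+1}{\zeta-1},\qquad c_\zeta=1-\frac3{|\zeta-1|^2},\qquad
|c_\zeta|=|\zeta-1|^{2-2r}.
\end{gather}
So under \eqref{m} the numbers $c_\zeta$ are nonzero, and they are different for
different branches.

The next lemma says that the resonant interaction of two waves is the product
in $Q_z$.

\begin{lemma}\label{l3}
Let $\lambda_1$, $\lambda_2$, $\lambda_3$ be distinct roots of $\lambda^r=z\neq0$.
Let $w$ and $w'$ lie in the branches of $(\lambda_1,\lambda_2)$ and
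$(\lambda_2,\lambda_3)$, with amplitudes $q$ and $q'$ at these pairs. Then the amplitude
of $N(w,w')$ at $(\lambda_1,\lambda_3)$ is $\gamma\,qq'$, where $\gamma$ is a nonzero
number independent of $q$ and $q'$.
\end{lemma}

\begin{proof}
Write $\mu$, $b$ for $\mu(w)$, $b(w)$ and $\mu'$, $b'$ for $\mu(w')$, $b(w')$. Put
$e=\lambda_1^m-\lambda_2^m$ and $e'=\lambda_2^m-\lambda_3^m$. Substitute
$L=\D^r+w+w'$ in \eqref{sq} and collect the terms bilinear in $w$, $w'$. With
$Y=ww'+w'w$ and some differential operator $Z$, the result is
\begin{gather*}
\mu\big(N(w,w')\big)+(e+e')Y=[\partial^m,Y]-[\partial^r,Z]+[b,\mu']+[b',\mu].
\end{gather*}
Restrict this to $F_{\lambda_3}$. The terms with $Y$ cancel and the term with $Z$
vanishes. The required amplitude is therefore the restriction of
\begin{gather}\label{two}
(b\mu'-\mu b')+(b'\mu-\mu'b).
\end{gather}
By \eqref{lin}, with $k=\lambda_1-\lambda_2$, we have on every $F_\lambda$
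\begin{gather}\label{b}
\big((\lambda+k)^r-\lambda^r\big)\,b=\big((\lambda+k)^m-\lambda^m-e\big)\,\mu ,
\end{gather}
and there is a similar relation for $b'$ and $\mu'$.

The second bracket in \eqref{two} passes through $F_\nu$, where
$\nu=\lambda_1-\lambda_2+\lambda_3$. We have $\nu^r\neq z$. Otherwise the chords
$\lambda_1\lambda_3$ and $\lambda_2\nu$ of a circle about the origin would have the same
midpoint. This midpoint is not the origin, because $r$ is odd, so the chords would
coincide, contrary to $\lambda_2\neq\lambda_1,\lambda_3$. Now \eqref{b} gives
$b=\kappa\mu$ on $F_{\lambda_3}$ and $b'=\kappa\mu'$ on $F_\nu$, with the same factor
\begin{gather*}
\kappa=\frac{\nu^m-\lambda_1^m+\lambda_2^m-\lambda_3^m}{\nu^r-z}.
\end{gather*}
Hence the second bracket vanishes.

The first bracket passes through $F_{\lambda_2}$. In the basis $e^{\lambda x}$,
$\theta e^{\lambda x}$, relation \eqref{b} is a polynomial identity in $\lambda$, and
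both scalar factors vanish at $\lambda=\lambda_2$. Differentiation gives
$b=\beta_{12}\mu$ on $F_{\lambda_2}$, and likewise $b'=\beta_{23}\mu'$ on
$F_{\lambda_3}$, where
\begin{gather*}
\beta_{ij}=\frac{m\big(\lambda_i^{m-1}-\lambda_j^{m-1}\big)}
{rz\big(\lambda_i^{-1}-\lambda_j^{-1}\big)}.
\end{gather*}
So $\gamma=\beta_{12}-\beta_{23}$. For $m=2$, $3$ and $2r-1$ this equals, respectively,
\begin{gather*}
\frac{2\lambda_2(\lambda_3-\lambda_1)}{rz},\qquad
\frac{3\lambda_2(\lambda_3-\lambda_1)(\lambda_1+\lambda_2+\lambda_3)}{rz},\qquad
\frac{mz}{r}\big(\lambda_1^{-1}-\lambda_3^{-1}\big).
\end{gather*}
The sum $\lambda_1+\lambda_2+\lambda_3$ vanishes only for an equilateral triangle, which
requires $3\mid r$. Thus $\gamma\neq0$.
\end{proof}

\begin{theorem}\label{t2}
Let $m$ be as in \eqref{m} and let $p$ be admissible. The recursion operators of the
equation $L_t=K_m$ are exactly the operators $f(R)$, with $f$ rational. Its invariant odd
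Hamiltonian and symplectic operators are exactly $f(R)P_p$ and $P_p^{-1}f(R)$. It has no
nonzero invariant even Hamiltonian or symplectic operator.
\end{theorem}

\begin{proof}
The listed operators have the stated properties by Theorem~\ref{t1}. Conversely, let
$T=T_0+T_1+\cdots$ be a recursion operator. We allow it to have coefficients in $\G$.
In degree zero the invariance condition reads $T_0E=ET_0$. In degree one it reads
\begin{gather}\label{deg1}
T_1(Ew)w'+T_1(w)Ew'-E\,T_1(w)w'=N(w,T_0w')-T_0N(w,w'),
\end{gather}
where $T_1(w)$ is $T_1$ evaluated at $\ell=w$.

Since the $c_\zeta$ are distinct, $T_0$ preserves each branch. For distinct roots
$\lambda_i$, $\lambda_j$ of $\lambda^r=z$, let $t_{ij}\colon Q_z\to Q_z$ be its action on
the amplitude at $(\lambda_i,\lambda_j)$. By \eqref{den}, for all but finitely many $z$
the symbols of $T_0$ and $T_1$ are regular at all the waves of Lemma~\ref{l3}. Insert
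these waves in \eqref{deg1} and take the amplitude at $(\lambda_1,\lambda_3)$. The left
side gives zero, because $e+e'=\lambda_1^m-\lambda_3^m$. The same holds with $w$ and $w'$
interchanged. Lemma~\ref{l3} then yields
\begin{gather*}
t_{13}(qq')=q\,t_{23}(q')=t_{12}(q)\,q'\qquad\mbox{for all}\quad q,q'\in Q_z .
\end{gather*}
Setting $q=1$ or $q'=1$, we find that $t_{12}=t_{13}=t_{23}$, and that this map is
multiplication by a central element of $Q_z$. This holds for every ordered triple of
roots. Hence all $t_{ij}$ are multiplication by one scalar $t(z)\in\G_0$.

The projection onto a branch is a polynomial in $k^{-m}E$. So
$t\big(k^r/(\zeta-1)^r\big)$ is rational in $k$, and therefore $t$ is rational in $z$. In
the symmetric case the two pairs of a couple have opposite values of $z$, so
$t(-z)=t(z)$. In both cases $t(z)=f(z^s)$, where $f$ is rational with coefficients in
$\G_0$. Thus $T-f(R)$ is a recursion operator with zero constant part.

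Such an operator vanishes. Indeed, suppose that its lowest nonzero term has degree
$d\geq1$. This term is invariant under the linear flow $\ell_t=E\ell$. Evaluate it on
$d+1$ waves with wave numbers $k_0,\dots,k_d$ in the branches $\zeta_0,\dots,\zeta_d$, and
project onto a branch $\zeta$. Invariance says that the result is annihilated by
\begin{gather*}
c_{\zeta_0}k_0^m+\dots+c_{\zeta_d}k_d^m-c_\zeta(k_0+\dots+k_d)^m .
\end{gather*}
This polynomial is nonzero, since $m\geq2$ and $c_\zeta\neq0$. So the term is zero, a
contradiction. We conclude that $T=f(R)$. If $T$ has complex coefficients, so does $f$.

If $P$ or $\Omega$ is an invariant odd structure, we apply this result to $PP_p^{-1}$ or to
$P_p\Omega$. If it is an even structure, we take an odd generator $\eta$ of $\G$ and apply
the result to $T=P\eta P_p^{-1}$ or $T=P_p\eta\Omega$. All coefficients of $T_0$ are then
complex multiples of $\eta$, whereas $t(z)$ is even. Hence $f=0$ and $T=0$, so that $P=0$
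or $\Omega=0$.
\end{proof}

For $L=\D^3+\Phi$ the constant parts of $P_1$, $P_{-1}^{-1}$ and $R$ have orders $4$, $2$
and $6$ in $\partial$. Theorem~\ref{t2} identifies these operators, up to constant factors,
with the two operators of \cite{P2} and the recursion operator of \cite{TL}. So that pair
is compatible, and it generates all structures of the supersymmetric Sawada--Kotera
equation.

\section{The two-component KdV equation}\label{s5}

Let us return to the symmetric case with $r=5$, where the admissible $p$ are even. The
superfields $U$, $V$ in \eqref{L5} are related to the coefficients of $L$ by a linear change
of variables which is invertible over $\A$. In the Appendix we show that \eqref{sds} is the
equation $L_t=-5K_3$.

Write $\delta H=\int(\delta U\,H_U+\delta V\,H_V)$. We also show there that the gradient
of an odd functional $H$ is represented by
\begin{gather}\label{X}
X=\tfrac12\big(\varphi\partial^{-1}+\partial^{-1}\varphi\big)+\D^{-1}\chi\D^{-1},\qquad
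\D\varphi=-3H_V,\qquad \D\chi=\tfrac32H_U,
\end{gather}
and that in these variables
\begin{gather}\label{P0}
P_0=\frac92\begin{pmatrix}1&-3\\-3&4\end{pmatrix}.
\end{gather}
Up to normalization and the sign of the second column, this is the matrix printed in
\cite{P}.

The difference $X-\hat X$ is skew-adjoint and annihilates all vectors. It is therefore
orthogonal to all odd differential operators of order less than five. So its order is less
than $-5$, and ${\sf A}X={\sf A}\hat X$. By \eqref{adler}, the second Hamiltonian operator
sends $(H_U,H_V)$ to the vector $(\dot U,\dot V)$ given by
\begin{gather}\label{P2}
P_2\colon\qquad
\tfrac13\big(\partial\dot U+\dot U\partial\big)-\tfrac13\D\dot V\D
={\sf A}\,C^{-1}{\sf A}\,C^{-1}{\sf A}\,C^{-1}{\sf A}\,X .
\end{gather}

We do not expand \eqref{P2} in the fields, but its constant part is easy to find. On a branch,
$R_0$ equals $z^2=-k^{10}|\zeta-1|^{-10}$. By \eqref{c}, the dispersion matrix
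$\Gamma=\left(\begin{smallmatrix}4&3\\3&1\end{smallmatrix}\right)$ of \eqref{sds} equals
$15|\zeta-1|^{-2}-5$ there. Hence $R_0=-\big((\Gamma+5)/15\big)^5\partial^{10}$, that is,
\begin{gather}\label{R0}
R=-\frac1{125}\begin{pmatrix}18&11\\11&7\end{pmatrix}\partial^{10}+\cdots,\qquad
P_2=RP_0=\frac9{50}\begin{pmatrix}3&2\\2&1\end{pmatrix}\partial^{10}+\cdots .
\end{gather}

\begin{corollary}
The operators \eqref{P0} and \eqref{P2} are compatible odd Hamiltonian operators, and the
system \eqref{sds} has the bi-Hamiltonian representation
\begin{gather*}
\frac d{dt}\begin{pmatrix}U\\V\end{pmatrix}=P_0\begin{pmatrix}H_U\\H_V\end{pmatrix},\qquad
P_0^{-1}P_2P_0^{-1}\,\frac d{dt}\begin{pmatrix}U\\V\end{pmatrix}
=\begin{pmatrix}\tilde H_U\\ \tilde H_V\end{pmatrix},\\
H=-\tfrac{25}{11}\Str L^{11/5},\qquad \tilde H=-\tfrac{25}{31}\Str L^{31/5}.
\end{gather*}
Every invariant Hamiltonian operator of \eqref{sds} is $f\big(P_2P_0^{-1}\big)P_0$ with $f$
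rational. It is a differential operator only if $f$ is constant.
\end{corollary}

\begin{proof}
Since $P_0^{-1}P_2P_0^{-1}=P_{-2}^{-1}$, everything except the last statement follows from
Theorems~\ref{t1} and~\ref{t2}. Suppose that $f(R)P_0$ is differential. Then so is $T=f(R)$,
and \eqref{R0} shows that $f$ is a polynomial. After subtracting a constant we may assume
$f(0)=0$.

The identity \eqref{deg1} is now polynomial in the wave numbers. So we may take for $w'$ the
constant vector $(U,V)=(\theta,0)$, for which $Ew'=T_0w'=0$. Let $w\in W(k)$ lie in a branch,
and let $\pi$ be the projection onto this branch. Then \eqref{deg1} gives
$f(z^2)\,\pi N(w,w')=0$. On bosonic waves, $-5N(\cdot,w')$ is the linearization of the
quadratic terms of \eqref{ds} at $(u,v)=(1,0)$. This is the matrix
$k\left(\begin{smallmatrix}4&2\\0&-2\end{smallmatrix}\right)$. Its trace is nonzero, so one of
its diagonal entries in an eigenbasis of $\Gamma$ is nonzero for all $k\neq0$. Hence $f=0$.
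\end{proof}

Finally, let us consider the bosonic sector $U=\theta u$, $V=\theta v$. The operator $R$
preserves parity, so at bosonic fields it maps bosonic vectors to bosonic vectors. Its
restriction is a hereditary recursion operator of \eqref{ds}. The argument in the proof of
Theorem~\ref{t2} that a recursion operator is determined by its constant part applies to
\eqref{ds} without change. The product of the Hamiltonian and the symplectic operator
of \eqref{ds} given in \cite{P} has the constant part
\begin{gather*}
3\partial^3\cdot\Big({-}\frac1{375}\Big)\begin{pmatrix}18&11\\11&7\end{pmatrix}\partial^7 ,
\end{gather*}
which agrees with \eqref{R0}. Thus the tenth-order recursion operator of \cite{P}, acting on
symmetries, is the bosonic limit of $({\sf A}C^{-1})^4$, and it is hereditary.

\appendix
\section{Appendix}

Write \eqref{L5} as $L=\D^5+a_2\partial+a_1\D+a_0$, where
\begin{gather*}
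a_2=\tfrac13(2U+V),\qquad a_1=-\tfrac13\D V,\qquad a_0=\tfrac13U_x .
\end{gather*}
Let $B=5\partial^3+b_2\partial+b_1\D+b_0$, where
\begin{gather*}
b_2=\D(2U-V),\qquad b_1=-(4U+3V)_x,\qquad b_0=\D(3U+V)_x .
\end{gather*}
The operator $[L,B]$ has order at most six. Its coefficients at $\D^6$, $\D^5$, $\D^4$,
$\D^3$ are
\begin{gather*}
\D b_2-2b_1-15a_{2,x},\qquad 2b_{2,x}+\D b_1-15a_{1,x},\\
2\D b_{2,x}-2b_{1,x}+\D b_0-15a_{2,xx}-15a_{0,x},\qquad
b_{2,xx}+2\D b_{1,x}+2b_{0,x}-15a_{1,xx},
\end{gather*}
and all four vanish. By Lemma~\ref{l1}, the differential operator $B-5B_3$ then has negative
order, so $B=5B_3$. The coefficients at $\partial$ and at $1$ in $L_t=[L,B]=-5K_3$ give
\begin{gather*}
a_{2,t}=\tfrac13(11U+7V)_{xxx}+a_2b_{2,x}-b_2a_{2,x}+a_1\D b_2-2a_1b_1-b_1\D a_2,\\
a_{0,t}=\tfrac13(4U+3V)_{xxxx}+a_2b_{0,x}+a_1\D b_0-b_2a_{0,x}-b_1\D a_0 .
\end{gather*}
Three times the second equation is the $x$-derivative of the first equation of \eqref{sds}.
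Three times the first is
\begin{gather*}
2U_t+V_t=(11U+7V)_{xxx}+(2U+V)\D(2U-V)_x+4U_x\D(U-V)+V_x\D(4U-V),
\end{gather*}
which yields the second equation of \eqref{sds}.

The operator \eqref{X} is even and skew-adjoint, and
\begin{gather*}
X=(\varphi+\chi)\D^{-2}+(\D\chi)\D^{-3}-\big(\tfrac12\varphi+\chi\big)_x\D^{-4}
-(\D\chi_x)\D^{-5}+\cdots .
\end{gather*}
Therefore
\begin{gather*}
\Str(\delta L\,X)=\int\big(\delta a_2\,\D\chi+\delta a_1(\varphi+\chi)\big)
=\int\big(\tfrac23\,\delta U\,\D\chi-\tfrac13\,\delta V\,\D\varphi\big),
\end{gather*}
which proves \eqref{X}. Moreover,
\begin{gather*}
[L,X]_+=\big[\D^5,X\big]_+=(\D\varphi-\D\chi)\partial+(2\varphi+3\chi)_x\D
+\big(\tfrac32\D\varphi+\D\chi\big)_x .
\end{gather*}
This is the vector $\dot U=\frac92\D\varphi+3\D\chi$, $\dot V=-6\D\varphi-9\D\chi$, and
\eqref{P0} follows.

\end{document}
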